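\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Maximal Integral Point Sets of Every Size Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k\ge 3$ there are $k$ points of $\Z^2$ with integer mutual distances such that no further lattice point has integer distance from all of them. The least diameter of such a set is $k^{\Theta(\log\log k)}$. For all large $k$, a diameter of that order is attained by a set with no three points on a line.
\end{abstract}

\section{Introduction}
A classical theorem of Anning and Erd\H{o}s says that a non-collinear plane set with integer mutual distances is finite \cite{AE,Erdos}. An \emph{integral point set} will mean such a set in $\Z^2$. It is \emph{maximal}, or an \emph{Erd\H{o}s--Diophantine graph}, if it lies in no larger integral point set. How many points can a maximal set have? In \cite{AK} Antonov and Kurz ask for the least diameter $d_M(k)$ of a maximal set with exactly $k$ points, putting $d_M(k)=\infty$ if there is none. They also consider sets with no three points on a line.

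Previous work established maximality by computer, one set at a time. Kohnert and Kurz \cite{KK} found that $d_M(3)=2066$, and \cite[Table 1]{AK} lists maximal sets for $4\le k\le 13$. Constructions of larger sets are also given in \cite{AK}, but their maximality in general is left as a conjecture. Here we show that $d_M(k)$ is finite for every $k\ge3$, and we determine $\log d_M(k)$ up to a constant factor.

Our sets lie on a circle, or on a line apart from one point. These shapes, and their connection with divisors, are well known \cite{AE,AK,HKM,KW}. We choose the primes involved so that a congruence leaves exactly $k$ points. We also make one prime much larger than the rest, which lets us exclude every other point of the plane by a form of Runge's method \cite{Runge}.

\section{There is a Maximal Set of Every Size}
We begin with existence and leave the diameter to the next section. We identify the plane with $\C$ and the lattice with $\Z[i]$. Call a set with integer distances \emph{closed} if no other point of $\C$ has integer distance from all its points. A closed integral point set is maximal, and it stays maximal however it is placed in the lattice.

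\begin{theorem}\label{thm:exist}
For every $k\ge3$ there is a maximal integral point set with exactly $k$ points. For every $k\ge14$ there are infinitely many closed ones, no two of them similar.
\end{theorem}
\begin{proof}
The cases $k\le13$ are in \cite{KK,AK}, so let $k\ge14$. Put
\[
w_1=1,\qquad w_2=\dots=w_6=2,\qquad w_7=\dots=w_k=3,
\]
and let $W=w_1+\dots+w_k$. Choose a prime $g=4N+1$ with $N>W$ and a primitive root $\gamma$ modulo $g$. Put $w_0=3-W-N$ and $\iota=\gamma^N$, so that $\iota^2\equiv-1\pmod g$. By Dirichlet's theorem there are distinct odd primes $p_0,\dots,p_k$ with $p_j\equiv\gamma^{w_j}\pmod g$. We fix all of them except $q=p_1$, which will be large. Write $H=p_0p_1\cdots p_k=Mq$.

Let $T$ be the set of positive divisors $t$ of $H^2$ with $t\equiv\iota H\pmod g$. For $t=\prod p_j^{e_j}$ put $\sigma=\sum_{j\ge1}e_jw_j$, so that $0\le\sigma\le2W$. Then $t\in T$ exactly when
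\[
\sigma\equiv N+W+(1-e_0)w_0\pmod{4N}.
\]
For $e_0=0,1,2$ the right side is $3$, $N+W$ and $2N+2W-3$ respectively. The last two lie strictly between $2W$ and $4N$. Hence $t\in T$ if and only if $e_0=0$ and $\sigma=3$. That is,
\[
T=\{qp_2,\dots,qp_6\}\cup\{p_7,\dots,p_k\}.
\]

Put $X(t)=\frac12(t-H^2/t)$ and $Y(t)=\frac12(t+H^2/t)$, so that $X(t)^2+H^2=Y(t)^2$. The function $X$ is increasing for $t>0$, so
\[
S=\{X(t)/g: t\in T\}\cup\{iH/g\}
\]
has exactly $k$ points. For $t\in T$ the numbers $X(t)$ and $Y(t)$ are integers. Since $H^2/t\equiv-\iota H$, we have $X(t)\equiv\iota H$ and $Y(t)\equiv0\pmod g$. Thus all distances in $S$ are integers.

Next we move $S$ into the lattice; this is a special case of the embedding theorem in \cite{Fricke}. Fix $t_0\in T$ and put $X_0=X(t_0)$. For $t\in T$ we have $X(t)^2\equiv-H^2\equiv X_0^2\pmod{g^2}$, and $X(t)+X_0$ is prime to $g$. Hence $g^2$ divides $X(t)-X_0$. Write $g=\eta\bar\eta$ in $\Z[i]$. The number $iH-X_0$ is not divisible by $g$, but its norm is divisible by $g^2$, so we may assume that $\eta^2$ divides it. The isometry $z\mapsto(gz-X_0)/\eta^2$ then carries $S$ into $\Z[i]$.

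It remains to show that $S$ is closed. Suppose that $R/g$ has integer distance from every point of $S$. If $R$ is real, then it is an integer congruent to $\iota H$ modulo $g$, and $Y=\sqrt{R^2+H^2}$ is a multiple of $g$. As $(Y+R)(Y-R)=H^2$, the number $t=Y+R$ lies in $T$, and $R=X(t)$. If $R$ is not real and $q$ is large, then Lemma~\ref{lem:line} below gives $R=\pm iH$. The point $-iH/g$ is excluded because its distance $2H/g$ from $iH/g$ is not an integer. Thus $R/g\in S$.

Finally, the diameter of $S$ grows like $q^2$, while the distance of $iH/g$ from the line through the other points grows like $q$. So infinitely many similarity classes occur.
\end{proof}

The following lemma supplies the step that we postponed. It uses five points at the scale $q$ to show that $R$ is not far away, and then eight points at the scale $q^2$ to locate it.

\begin{lemma}\label{lem:line}
Let $M\ge3$ be odd, and let $D_1$ and $D_0$ be sets of five and of eight positive divisors of $M^2$. Let $q$ be a sufficiently large odd integer, $H=Mq$ and $X(t)=\frac12(t-H^2/t)$. If a non-real number $R$ has integer distance from $X(t)$ for every $t\in qD_1\cup D_0$, then $R=\pm iH$.
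\end{lemma}
\begin{proof}
Implied constants depend only on $M$. At fixed integer nodes, the value vectors of the polynomials of degree at most $m$ form a subspace defined by finitely many linear equations with integer coefficients. An integer vector close enough to that subspace therefore lies in it. We use this observation twice.

Put $\rho=|R|$ and suppose first that $\rho\ge q^{1.55}$. For $d\in D_1$ we have $X(qd)=q\xi_d$, where the $\xi_d=\frac12(d-M^2/d)$ are five distinct integers that do not depend on $q$. The function
\[
f(\xi)=\rho\sqrt{1-q\xi/R}\,\sqrt{1-q\xi/\bar R}
\]
is holomorphic and bounded by $2\rho$ for $|\xi|<\rho/q$, and $f(\xi_d)=|q\xi_d-R|$ is an integer. By Cauchy's estimates, at the nodes $\xi_d$ it differs from its Taylor polynomial of degree $2$ by $O(q^3/\rho^2)=O(q^{-0.1})$. So it agrees at those nodes with a polynomial $G$ of degree at most $2$. Then $G(\xi)^2-(q\xi-R)(q\xi-\bar R)$ has degree at most $4$ and five roots, so it vanishes identically. That is impossible because $R\ne\bar R$.

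Thus $\rho<q^{1.55}$. For complex $t$ with $|t|\le q^{0.45}$ we have $|R/X(t)|\le4\rho|t|/H^2<\frac12$. Hence
\[
F(t)=X(t)\Bigl(1-\sqrt{1-R/X(t)}\,\sqrt{1-\bar R/X(t)}\Bigr)
\]
is $O(q^{1.55})$ on that disc and is holomorphic there, the singularity at $0$ being removable. For $d\in D_0$ we have $X(d)<0$, so $F(d)=X(d)+|X(d)-R|$ is an integer. At these nodes $F$ differs from its Taylor polynomial of degree $3$ by $O(q^{1.55-4\cdot0.45})=O(q^{-0.25})$. So it agrees on $D_0$ with a polynomial $G$ of degree at most $3$. Now
\[
t\bigl((G-X)^2-(X-R)(X-\bar R)\bigr)=tG^2+tX\,(R+\bar R-2G)-t\rho^2
\]
is a polynomial in $t$ of degree at most $7$ with eight roots, so it vanishes identically. Multiplying by $4t$ gives
\[
(2tG-t^2+H^2)^2=(t^2-2Rt-H^2)(t^2-2\bar Rt-H^2).
\]
The factors on the right have no common root, so each is a square. Hence $R^2+H^2=0$.
\end{proof}

\section{The Diameter}
The sets above use about $k$ primes, which makes them very large. We now show that $O(\log k)$ primes suffice. Let $\overline{d}_M(k)$ be the least diameter of a maximal integral point set with exactly $k$ points, no three on a line.

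\begin{theorem}\label{thm:diam}
There are constants $c_1,c_2>0$ such that, for all sufficiently large $k$,
\[
k^{c_1\log\log k}\le d_M(k)\le \overline{d}_M(k)\le k^{c_2\log\log k}.
\]
The upper bound is achieved by a closed set of exactly $k$ lattice points on a circle.
\end{theorem}

The lower bound is due to Greenfeld, Iliopoulou and Peluse \cite[Corollary 1.7]{GIP}, who prove it for every non-collinear plane set of $k$ points with integer distances. Harborth, Kemnitz and M\"oller \cite{HKM} gave an upper bound of the same form without requiring maximality. Our contribution is the upper bound for maximal sets of each exact size.

First we need a short linear equation with small coefficients that has exactly $k$ solutions.

\begin{lemma}\label{lem:count}
Fix an integer $K\ge1$. For every sufficiently large $k$ there are positive integers $w_1,\dots,w_s$ and $c$, with $s=O(\log k)$ and $W=\sum w_j=O((\log k)^3)$, such that
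\[
E=\Bigl\{e\in\{0,1,2\}^s:\ \sum e_jw_j=c\Bigr\}
\]
has exactly $k$ elements. Moreover, each of $0,1,2$ is the first coordinate of at least $K$ elements of $E$, and each coordinate vanishes on some element of $E$.
\end{lemma}
\begin{proof}
Let $m=\lceil\log_2k\rceil$ and let $f(\sigma)$ be the number of $e\in\{0,1,2\}^m$ with $\sum je_j=\sigma$. Then $f(0)=f(1)=1$, $f(2)=2$, and $\max f\ge3^m/(m^2+m+1)>k$.

We claim that $f(\sigma+1)\le2f(\sigma)$ for $\sigma\ge0$. Given $e$ with sum $\sigma+1$, let $j$ be least with $e_j>0$. Decrease $e_j$ by one and, if $j>1$, set $e_{j-1}=1$. The result has sum $\sigma$. It has at most two preimages, since either $j=1$ or $j-1$ is the index of its first nonzero coordinate. This proves the claim.

For $1\le x\le k$, the least $\sigma\ge0$ with $f(\sigma+1)>x$ therefore satisfies $x/2<f(\sigma)\le x$. Subtracting such values repeatedly, we write $k-4K$ as a sum of $O(\log k)$ positive values of $f$. Adding $K$ copies of each of $f(0)$, $f(1)$ and $f(2)$ gives
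\[
k=f(\sigma_1)+\dots+f(\sigma_l),\qquad l=O(\log k),\qquad 0\le\sigma_j\le m(m+1).
\]
Take $c=2m(m+1)+1$ and the weights $1,2,\dots,m,c-\sigma_1,\dots,c-\sigma_l$. The first $m$ weights cannot reach $c$ by themselves, and each of the others exceeds $c/2$. So every solution uses exactly one of the last $l$ weights, exactly once, and $|E|=\sum f(\sigma_j)=k$. The terms with $\sigma_j=0,1,2$ give solutions whose first $m$ coordinates are $(\sigma_j,0,\dots,0)$, and these give the remaining assertions.
\end{proof}

Next we turn the solutions into points on a circle. Let $g>4W+1$ be a prime with $g\equiv1\pmod4$, write $g=\eta\bar\eta$, and let $\gamma$ be a primitive root modulo $g$. For $\alpha\in\Z[i]$ prime to $g$, let $\chi(\alpha)$ be the class of $\alpha/\bar\alpha$ in $\Z[i]/\eta=\mathbb{F}_g$. Note that $g$ divides $\im(\alpha\bar\beta)$ if and only if $\chi(\alpha)=\chi(\beta)$.

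Let $\pi_1,\dots,\pi_s$ be Gaussian primes whose norms are distinct rational primes other than $g$, with
\begin{equation}\label{eq:classes}
\pi_j\equiv1\pmod2,\qquad \chi(\pi_j)=\gamma^{w_j}.
\end{equation}
Let $a_j$ be the largest value of $e_j$ on $E$, so that $a_1=2$. For any $e$ with $0\le e_j\le a_j$ put
\[
\alpha_e=\prod_j\pi_j^{e_j}\bar\pi_j^{\,a_j-e_j}.
\]
These numbers all have the same norm $n$, and no two of them are associates.

\begin{lemma}\label{lem:circle}
The set $S=\{\alpha_e^2/(4g):e\in E\}$ is a translate of an integral point set with $k$ points. Neither the center of its circle nor any other point of that circle has integer distance from all points of $S$.
\end{lemma}
\begin{proof}
We have $\chi(\alpha_e)=\gamma^{\sum(2e_j-a_j)w_j}$. Since $0\le2\sum e_jw_j\le4W<g-1$, the set $E$ is exactly one fiber of the map $e\mapsto\chi(\alpha_e)$. For complex numbers of equal modulus,
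\begin{equation}\label{eq:chord}
|\alpha^2-\beta^2|=2\,|\im(\alpha\bar\beta)|.
\end{equation}
If $\alpha=\alpha_e$ and $\beta=\alpha_{e'}$ with $e,e'\in E$, then $\im(\alpha\bar\beta)$ is divisible by $g$. It is also even, as $\alpha\bar\beta\equiv1\pmod2$. So the distances in $S$ are integers. Modulo $\eta$ we have $\alpha^2\equiv n\chi(\alpha)$ and $\bar\alpha^2\equiv n/\chi(\alpha)$, so $\alpha^2\equiv\beta^2\pmod g$. Also $\alpha^2\equiv\beta^2\equiv1\pmod4$. Hence the differences of points of $S$ lie in $\Z[i]$.

The radius $n/(4g)$ is not an integer, which excludes the center. Suppose that $\zeta^2/(4g)$, with $|\zeta|^2=n$, has integer distance from all points of $S$. By \eqref{eq:chord}, $\im(\zeta\bar\alpha_e)\in2g\Z$ for every $e\in E$. Any two of these conditions show that $\zeta\in\Q(i)$. Then $\re(\zeta\bar\alpha_e)$ is rational and its square $n^2-(\im(\zeta\bar\alpha_e))^2$ is an integer, so $\zeta\bar\alpha_e\in\Z[i]$.

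Each $e_j$ takes both values $0$ and $a_j$ on $E$, so the $\bar\alpha_e$ with $e\in E$ have no common prime factor. Hence $\zeta\in\Z[i]$. As $\zeta$ has norm $n$, it is a unit times some $\alpha_{e'}$. The unit is $\pm1$ because $\im(\zeta\bar\alpha_e)$ is even. Finally $\chi(\alpha_{e'})=\chi(\alpha_e)$, so $e'\in E$ and the point belongs to $S$.
\end{proof}

To exclude points off the circle we need a crude bound on their distances. It is a quantitative form of the hyperbola argument of \cite{Erdos}.

\begin{lemma}\label{lem:size}
There is a positive integer $C_0$ with the following property. Let $z_0,z_1,z_2$ be distinct Gaussian integers of modulus $n\ge2$, and let $R$ have integer distances $r_0,r_1,r_2$ from them. Then $R\in\Q(i)$ and $r_0\le n^{C_0}$.
\end{lemma}
\begin{proof}
The integers $\delta_j=r_j-r_0$ satisfy $|\delta_j|\le2n$. For real $r$ consider the equations
\[
|z-z_j|^2-|z-z_0|^2=(r+\delta_j)^2-r^2\qquad(j=1,2).
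\]
They are linear in $r$ and in the coordinates of $z$. Since the $z_j$ are not collinear, they have a unique solution $z=A+Br$. The coordinates of $A$ and $B$ are fractions whose numerators and denominators are $n^{O(1)}$. Thus $R=A+Br_0\in\Q(i)$, and $r_0$ is a root of $|A+Br-z_0|^2-r^2$. If that polynomial vanished identically, we would have $z_j=A-B\delta_j$ for $j=0,1,2$, and the $z_j$ would be collinear. So $r_0$ is a root of a nonzero polynomial with integer coefficients of size $n^{O(1)}$, which gives the bound.
\end{proof}

The following lemma plays the part of Lemma~\ref{lem:line}. All points of the circle have the same modulus, so we separate them into scales by a $\pi$-adic valuation. The vanishing of a determinant that is too divisible for its size is the basic step of the determinant method \cite{HB}.

\begin{lemma}\label{lem:padic}
There are positive integers $K$ and $C$ with the following property. Let $M\ge2$ be an integer, let $\pi$ be a Gaussian prime whose norm is a rational prime $q>M^C$, and put $n=Mq^2$. For $j=0,1,2$ let $B_j$ be a set of at least $K$ Gaussian integers of norm $M$ with distinct squares. If $R$ has integer distance from $(\pi^j\bar\pi^{2-j}\beta)^2$ for all $j$ and all $\beta\in B_j$, then $R=0$ or $|R|=n$.
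\end{lemma}
\begin{proof}
Put $h=4C_0+2$ and $K=8h+2$, and suppose that $R\ne0$ and $|R|\ne n$. By Lemma~\ref{lem:size}, $R\in\Q(i)$ and all the given distances are at most $n^{C_0}$. Embed $\Q(i)$ in its completion $\Q_q$ at $\pi$, with valuation $v$. Choose $j\in\{0,1,2\}$ such that $2j\ne v(R)$ and $4-2j\ne v(\bar R)$, and put $\theta=\pi^j\bar\pi^{2-j}$.

For $\beta\in B_j$ put $b=\beta^2$ and $r=|\theta^2b-R|$. Then $b$ and $M$ are units of $\Z_q$, and
\begin{equation}\label{eq:dist}
r^2=(\theta^2b-R)(\bar\theta^2M^2b^{-1}-\bar R).
\end{equation}
In each factor the two terms have different valuations. Taking out the term of smaller valuation gives
\[
r^2=\kappa\,b^{\nu}(1-\varepsilon_1b^{\pm1})(1-\varepsilon_2b^{\pm1}).
\]
Here $\kappa\ne0$, $\nu\in\{-1,0,1\}$, $\varepsilon_1,\varepsilon_2\in q\Z_q$ and the two signs do not depend on $\beta$. As $q$ is odd, the binomial series gives a square root $\Phi(b)$ of the product of the last two factors. It is a unit of $\Z_q$. Modulo $q^h$ it is a fixed Laurent polynomial in $b$ over $\Z_q$ with exponents between $-h$ and $h$.

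The number $r\beta^{-\nu}/\Phi(b)\in\Z_q$ has square $\kappa$, so it takes at most two values. Keep $4h+1$ elements $\beta$ for which it has the same value. For these, the Gaussian integer $y=r\beta^{2h-\nu}$ is congruent modulo $q^h\Z_q$ to a fixed polynomial in $b$ over $\Z_q$ of degree at most $2h$.

Take any $2h+2$ of the retained elements and form the determinant $\Delta\in\Z[i]$ with rows $(1,b,\dots,b^{2h},y)$. By the congruence, $\pi^h$ divides $\Delta$. On the other hand, $|b|=M$ and $|y|\le n^{C_0}M^{h+1}$. For a suitable absolute constant $C$ this gives
\[
|\Delta|\le M^Cq^{2C_0}<q^{2C_0+1}=|\pi^h|.
\]
So all these determinants vanish, and there is one polynomial $G$ of degree at most $2h$ with $y=G(b)$ for all the retained elements. By \eqref{eq:dist},
\[
G(b)^2=b^{2h-\nu-1}(\theta^2b-R)(\bar\theta^2M^2-\bar Rb)
\]
holds for $4h+1$ values of $b$. Both sides have degree at most $4h$, so this is an identity. But the nonzero roots $R/\theta^2$ and $\bar\theta^2M^2/\bar R$ of the right side are distinct, because $|R|\ne n$. They are therefore simple roots of a square, which is impossible.
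\end{proof}

Finally we choose the primes. We use the analogue of Linnik's theorem for $\Q(i)$, which follows from \cite{Weiss} or \cite[Theorem 1.1]{TZ}. It says that there is a constant $L$ such that, for every integer $Q\ge2$, each invertible class of $\Z[i]$ modulo $Q$ contains a Gaussian prime whose norm is a rational prime at most $Q^L$.

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Take $K$ and $C$ from Lemma~\ref{lem:padic} and the weights from Lemma~\ref{lem:count}. Choose a prime $g\equiv1\pmod4$ with $g>4W+1$ and $g=O(W)$. Since $s<(g-1)/2$, there are integers $\lambda_j$ prime to $g$ such that the numbers $\lambda_j^2\gamma^{w_j}$ are distinct modulo $g$. We require
\[
\pi_j\equiv1\pmod2,\qquad \pi_j\equiv\lambda_j\gamma^{w_j}\pmod\eta,\qquad \pi_j\equiv\lambda_j\pmod{\bar\eta}.
\]
These congruences imply \eqref{eq:classes} and make the norms distinct. For $j\ge2$ choose $\pi_j$ of prime norm at most $(2g)^L$. Then
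\[
M=\prod_{j\ge2}|\pi_j|^{2a_j}\le(2g)^{2Ls}=k^{O(\log\log k)}.
\]
Let $P$ be the least power of $2$ exceeding $M^C+1$, and require also that $\pi_1\equiv1+P\pmod{2P}$. This forces $|\pi_1|\ge P-1$. So we can choose $\pi_1$ of prime norm $q$ with $M^C<q\le(2Pg)^L$. Thus $n=Mq^2=k^{O(\log\log k)}$.

The set $S$ of Lemma~\ref{lem:circle} has $k$ points and diameter less than $n$. Suppose that $R/(4g)$ has integer distance from all of them. Each value of $e_1$ occurs at least $K$ times on $E$, so Lemma~\ref{lem:padic} shows that this point is the center or lies on the circle. By Lemma~\ref{lem:circle} it belongs to $S$. Hence $S$ is closed, and a translate of it lies in $\Z^2$.
\end{proof}

Thus every size $k\ge3$ occurs, and asking for maximality changes the least possible diameter only through the constant in the exponent. Our methods leave several questions unanswered. Does $\log d_M(k)/(\log k\log\log k)$ converge? Is $\overline{d}_M(k)$ finite for every $k\ge3$? Are there infinitely many maximal triangles? Do all large sizes occur in $\Z^m$ for $m\ge3$?

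\end{document}
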